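\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[A short proof of regularity for $\det D^2u=|x|^\alpha$]{A short proof of the regularity theorem for $\det D^2u=|x|^\alpha$ in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Daskalopoulos and Savin proved that convex solutions of $\det D^2u=|x|^\alpha$ in the plane, with $\alpha>0$, are of class $C^{2,\delta}$ and have one of two behaviors at the origin, radial or non-radial. We give a short proof of both statements. It rests on one approximation lemma for the restriction of $u$ to a line, and on the Schauder estimate for the Laplacian.
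\end{abstract}
\maketitle

\section{Introduction}

This note concerns convex Alexandrov solutions of
\begin{equation}\label{eq}
\det D^2u=|x|^\alpha \qquad\text{in } B_1\subset\R^2,
\end{equation}
where $\alpha>0$. Such solutions are smooth in the punctured disc, and the question is what happens at the zero of the right hand side.

The case $\alpha=2$ is a model for the Weyl embedding problem at a point where the Gauss curvature has a nondegenerate zero. For smooth metrics of nonnegative curvature on the sphere, Guan and Li \cite{GL} and Hong and Zuily \cite{HZ} obtained $C^{1,1}$ isometric embeddings. Jiang and Shi \cite{JS} recently showed that a $C^2$ embedding need not exist, while Li and Su \cite{LS} obtained $C^{2,1}$ embeddings when the zeros of the curvature are nondegenerate.

For a class of smooth degenerate right hand sides, Guan \cite{G} proved that $C^{1,1}$ solutions are smooth if $u_{22}$ has a positive lower bound. Guan and Sawyer \cite{GS} replaced $u_{22}$ by $\Delta u$ in this hypothesis. Daskalopoulos and Savin \cite{DS} treated \eqref{eq} with no hypothesis on the Hessian. We give a new proof of their two main theorems.

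\begin{thm}\label{t1}
For each $\alpha>0$ there is $\delta=\delta(\alpha)>0$ such that every convex solution of \eqref{eq} belongs to $C^{2,\delta}_{loc}(B_1)$.
\end{thm}

\begin{thm}\label{t2}
Let $\alpha>0$ and let $u$ be a convex solution of \eqref{eq} with $u(0)=0$, $\nabla u(0)=0$. Then, near the origin, either
\begin{equation}\label{rad}
c(\alpha)|x|^{2+\frac\alpha2}\le u(x)\le C(\alpha)|x|^{2+\frac\alpha2}
\end{equation}
with positive constants that depend only on $\alpha$, or, after a rotation,
\begin{equation}\label{nonrad}
u(x)=\frac{a}{(\alpha+2)(\alpha+1)}|x_1|^{2+\alpha}+\frac1{2a}x_2^2+O\big((|x_1|^{2+\alpha}+x_2^2)^{1+\delta'}\big)
\end{equation}
for some $a>0$ and $\delta'=\delta'(\alpha)>0$.
\end{thm}

In \cite{DS}, Theorem \ref{t2} comes first. It follows from an improvement of flatness for the sections at the origin, in which an infinite product of normalizing matrices is shown to converge. Theorem \ref{t1} takes a second, longer argument. The iteration is repeated along the $x_2$ axis, another model equation is introduced at a critical scale, and the Hessian is estimated separately in three regions.

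We argue as follows. Restrict $u$ to a line through an arbitrary point, subtract the tangent, call the result $\varphi$, and consider the number
$$E(r)=\frac{r^{2+\alpha/2}}{\varphi(r)}.$$
If $E(r)$ is small, then on the corresponding section the right hand side is almost constant in the direction of the line. This makes $\varphi$ almost quadratic, and therefore $E$ is smaller still at the next scale. The iteration involves only the function $\varphi$ of one variable, and it is the same at every base point. Smallness of $E$ at one scale is an open condition, so we obtain at once that one pure second derivative of $u$ is positive and H\"older continuous in a full neighborhood of the origin. The partial Legendre transform of $u$ then has a H\"older continuous Laplacian, which gives Theorem \ref{t1}. The expansion \eqref{nonrad} is deduced afterwards from Taylor's formula. If $E$ is never small at the origin, we are in the case \eqref{rad}.

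\begin{rem}
Several ingredients come from \cite{DS}: the comparison with an equation whose right hand side depends on one variable, the Bernstein estimate for its partial Legendre transform, the idea of approximating $u$ by parabolas on parallel segments, and the scaling argument in the radial case. We prove all of these here in the form we need. Lemma \ref{sec} is a special case of a theorem of Caffarelli \cite{Ca}, and Step 1 of Lemma \ref{model} is Pogorelov's estimate \cite{P}. The use of the partial Legendre transform to reach linear elliptic theory is classical, see \cite{Sch,Liu}. What is new is the iteration of $E$ at all base points, and the resulting order of the argument.

Among related works, Mooney and Sen \cite{MS} extend the iteration of \cite{DS} to other degenerate right hand sides. A criterion at a single scale for the positivity of one second derivative at the origin appears in \cite[Lemma 3.2]{JS}, for a problem with a reflection symmetry; its proof uses an integral identity.
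\end{rem}

\begin{rem}
The further results of \cite{DS}, on negative $\alpha$, on blow up limits and on instability, are not considered here.
\end{rem}

Section \ref{s2} collects the classical facts we use and the estimates for the model equation. Section \ref{s3} contains the approximation lemma and its iteration. Theorems \ref{t1} and \ref{t2} are proved in Sections \ref{s4} and \ref{s5}.

\section{Preliminaries}\label{s2}

\noindent{\em Notation.} We set $\beta:=2+\alpha/2$. Positive constants that depend only on $\alpha$ are called universal and are denoted by $c$, $C$. We write $X\sim Y$ if $cY\le X\le CY$. Constants that may also depend on $u$ are denoted by $N$.

\smallskip

Besides John's lemma and basic linear elliptic theory \cite{GT}, we use three standard facts, for which we refer to \cite{F,Gu}. Here $\Omega\subset\R^2$ is open, bounded and convex, and $v,w\in C(\overline\Omega)$ are convex.

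\begin{itemize}
\item[(A)] {\em Alexandrov's estimate.} If $\det D^2v=f$ in $\Omega$ and $v=1$ on $\partial\Omega$, then
$$(1-v(z))^2\le C\diam(\Omega)\dist(z,\partial\Omega)\int_\Omega f .$$
\item[(B)] {\em Existence and comparison.} For bounded $f\ge0$, the problem $\det D^2w=f$ in $\Omega$, $w=1$ on $\partial\Omega$, has a convex solution. If $\det D^2v\ge\det D^2w$ in $\Omega$ and $v\le w$ on $\partial\Omega$, then $v\le w$. Moreover, $\det D^2(v+w)\ge\det D^2v+\det D^2w$.
\item[(C)] {\em Nondegenerate equations in the plane.} If $\det D^2w=f$ in a disc, with $f$ smooth and positive, then $w$ is smooth and $D^2w>0$. In the concentric half disc, $\|w\|_{C^3}$ is bounded in terms of the radius, $\sup|w|$, $\inf f$, and bounds for $f$ and its derivatives.
\end{itemize}

Let $u$ solve \eqref{eq}. By (C), $u$ is smooth with $D^2u>0$ away from the origin, and hence strictly convex in $B_1$. If $\ell$ is a supporting affine function of $u$ at $x$, the section
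$$S_t(x):=\{u<\ell+t\}$$
is therefore compactly contained in $B_1$ for small $t>0$.

\begin{lem}\label{sec}
Let $S=S_t(x)\Subset B_1$ and $M:=\sup_{X\in S}|X|$. Then
\begin{equation}\label{vol}
M^\alpha|S|^2\sim t^2,
\end{equation}
and there is a linear map $T$ such that $B_c\subset T^{-1}(S-x)\subset B_1$.
\end{lem}

\begin{proof}
By John's lemma there is an affine map $\Phi$, with linear part $T$, such that $B_{1/4}\subset\Omega:=\Phi^{-1}(S)\subset B_{1/2}$. The function $v=t^{-1}(u-\ell)\circ\Phi$ satisfies $0\le v\le1$ in $\Omega$, $v=1$ on $\partial\Omega$, and
$$\det D^2v=|\Lambda|^\alpha,\qquad \Lambda:=(|\det T|/t)^{2/\alpha}\,\Phi .$$
The slopes of $v$ in $B_{1/8}$ are at most $8$, so $\int_{B_{1/8}}|\Lambda|^\alpha\le C$. Since affine maps form a finite dimensional space, this gives $\sup_\Omega|\Lambda|\le C$. At the point $z_0=\Phi^{-1}(x)$, where $v=0$, (A) yields
$$1\le C\dist(z_0,\partial\Omega)\,\sup_\Omega|\Lambda|^\alpha .$$
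Hence $\dist(z_0,\partial\Omega)\ge c$ and $\sup_\Omega|\Lambda|\sim1$. These are the two assertions, because $|\det T|\sim|S|$.
\end{proof}

It follows that $u\in C^1(B_1)$. Indeed, given a unit vector $e$, choose the supporting function $\ell$ at $0$ with the largest slope in the direction $e$. Then $(u-\ell)(ye)=o(y)$ as $y\to0^+$. The lemma gives $(u-\ell)(-cye)\le(u-\ell)(ye)$ for small $y>0$, so the two one-sided derivatives along $e$ agree. Thus the convex function $u$ is differentiable everywhere, and so it is $C^1$.

\smallskip

Next we recall the partial Legendre transform. If $w$ is $C^1$ and strictly convex, the map
$$P(z):=(z_1,w_2(z))=(s,\tau)$$
is continuous and injective, hence a homeomorphism onto an open set. On this set we define $w^*(s,\tau):=z_2\tau-w(z)$. Where $w$ is $C^2$ and $w_{22}>0$, the map $P$ is a local diffeomorphism and
\begin{equation}\label{leg}
\nabla w^*=(-w_1,z_2),\quad w^*_{\tau\tau}=\frac1{w_{22}},\quad w^*_{s\tau}=-\frac{w_{12}}{w_{22}},\quad w^*_{ss}=-\frac{\det D^2w}{w_{22}}.
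\end{equation}
In particular, if $\det D^2w=k(z_1)$ with $k$ smooth and positive, then $w^*$ and all its $\tau$ derivatives are annihilated by
$$L:=\partial_{ss}+k(s)\,\partial_{\tau\tau}.$$
We will use this for
\begin{equation}\label{k}
k(s)=\big(|sp+q|^2+\eps^2\big)^{\alpha/2},\qquad p,q\in\R^2,\quad K^{-1}\le|p|+|q|\le K,\quad 0<\eps\le1 .
\end{equation}
In the next two lemmas the constants may depend on $K$, but not on $\eps$. We write $Q_r:=[-r,r]^2$.

\begin{lem}\label{lin}
If $L\psi=0$ in a neighborhood of $Q_{2r}$, then $\sup_{Q_r}|\psi_\tau|\le C(r)\sup_{Q_{2r}}|\psi|$.
\end{lem}

\begin{proof}
The affine map $sp+q$ cannot be small at two points of $[r,2r]$ that are $r/3$ apart. Hence $k\ge c(r)$ on one of the two outer thirds of $[r,2r]$, and likewise for $[-2r,-r]$. Take a smooth cutoff $\zeta=\zeta_1(s)\zeta_2(\tau)$, equal to $1$ on $Q_r$ and to $0$ on $\partial Q_{2r}$, with $\zeta_1'$ supported in these two thirds. Then $|\zeta_s|+|\zeta_{ss}|\le C(r)k$. Writing $\langle\xi,\xi'\rangle:=\xi_1\xi_1'+k\,\xi_2\xi_2'$, we have
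\begin{align*}
L(\zeta^2\psi_\tau^2)&=2\zeta^2\langle\nabla\psi_\tau,\nabla\psi_\tau\rangle+8\zeta\psi_\tau\langle\nabla\zeta,\nabla\psi_\tau\rangle+\psi_\tau^2L(\zeta^2)\\
&\ge\big(L(\zeta^2)-8\langle\nabla\zeta,\nabla\zeta\rangle\big)\psi_\tau^2\ \ge\ -C(r)\,k\,\psi_\tau^2 .
\end{align*}
Since $L(\psi^2)\ge2k\psi_\tau^2$, the function $\zeta^2\psi_\tau^2+C(r)\psi^2$ is a subsolution, and the maximum principle gives the claim.
\end{proof}

\begin{lem}\label{model}
Let $\Omega$ be convex, $B_{1/K}\subset\Omega\subset B_K$, and let $w$ be the convex solution of
$$\det D^2w=k(z_1)\quad\text{in }\Omega,\qquad w=1\quad\text{on }\partial\Omega,$$
with $k$ as in \eqref{k}. Assume that $w\ge-\eta$ in $\Omega$ and $w(0)\le\eta$, where $0<\eta\le c$. Then there is $\lambda\sim1$ such that
$$|w(0,y)-\lambda y^2|\le C\big(|y|^3+\eta^{1/2}\big)\qquad\text{for }|y|\le c .$$
\end{lem}

\begin{proof}
By (C), $w$ is smooth and $D^2w>0$. By convexity, $w\le1/4$ in a ball $B_{c_1}$. The function $h:=w^*_{\tau\tau}=1/w_{22}$ is positive and solves $Lh=0$.

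\smallskip
{\em Step 1: $w_{22}\le C$ in $B_{c_1}$.} By (A), the set $\{w\le1/2\}$ is at distance at least $c$ from $\partial\Omega$, so $|\tau|=|w_2|\le C$ on it. In the variables $(s,\tau)$, the function $w$ becomes $W=\tau w^*_\tau-w^*$, and $W_\tau=\tau h$, $LW=2kh$. Therefore
$$F:=(\tfrac12-W)\,e^{\tau^2/2}\qquad\text{satisfies}\qquad LF=k\,e^{\tau^2/2}(1+\tau^2)\big(\tfrac12-W-2h\big).$$
The maximum $\Theta$ of $F/h$ on the compact set $\{W\le1/2\}$ is positive, so it is attained at an interior point. At that point $F-\Theta h$ has a local maximum, whence $LF\le0$, that is, $\frac12-W\le2h$. Thus $\Theta\le2e^{\tau^2/2}\le C$. We conclude that $(\frac12-w)\,w_{22}\le C$, and the claim follows.

\smallskip
{\em Step 2: $h+|h_\tau|\le C$ in $Q_\rho$, for a small constant $\rho$.} If $(s,\tau)\in Q_{4\rho}$, the function $y\mapsto w(s,y)-\tau y$ is at most $1/4$ at $y=0$ and at least $1/2$ where $(s,y)\in\partial\Omega$. It therefore has an interior minimum, which shows that $Q_{4\rho}\subset P(\Omega)$. Since $|w^*_\tau|=|z_2|\le K$, it remains to apply Lemma \ref{lin} to $w^*_\tau$ and then to $h$.

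\smallskip
{\em Step 3.} By Step 1 and the hypotheses,
$$-\eta\le w(0,\pm\eta^{1/2})\le\eta\pm\eta^{1/2}w_2(0)+C\eta ,$$
so $|w_2(0)|\le C\eta^{1/2}$. By Step 1 again, $|w_2(0,y)|\le\rho$ for $|y|\le c$. Hence Step 2 applies on this segment, and gives
$$w_{22}=1/h\ge c,\qquad |w_{222}|=|h_\tau|\,w_{22}^3\le C .$$
Taylor's formula proves the lemma, with $\lambda=w_{22}(0)/2$.
\end{proof}

\section{The behavior along a line}\label{s3}

In this section $x\in B_1$ is any point and $e$ is any unit vector. We set
$$\varphi(y):=u(x+ye)-u(x)-y\,\nabla u(x)\cdot e,\qquad E(r):=\frac{r^\beta}{\varphi(r)} .$$
We call $r>0$ {\em admissible} if $x+re\in B_1$ and $S_{\varphi(r)}(x)\Subset B_1$. If $r$ is admissible, so is every smaller positive number.

\begin{lem}\label{approx}
There are universal constants $c_0,\kappa\in(0,1)$ and $C_0$ with the following property. For each admissible $r$ there is $\lambda\in[c_0,C_0]$ such that
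\begin{equation}\label{main}
\left|\frac{\varphi(ry)}{\varphi(r)}-\lambda y^2\right|\le C_0\big(|y|^3+E(r)^\kappa\big)\qquad\text{for }|y|\le c_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $t=\varphi(r)$, and let $S$, $M$, $T$ be as in Lemma \ref{sec}. Since $x+re\in\partial S$, we can compose $T$ with a rotation and a dilation by a factor $\sim1$ so that
$$Te_2=re,\qquad B_c\subset\Omega:=T^{-1}(S-x)\subset B_C .$$
The function
$$v(z):=t^{-1}\big(u(x+Tz)-u(x)-\nabla u(x)\cdot Tz\big)$$
satisfies $0\le v\le1$ in $\Omega$, $v(0)=0$, $v=1$ on $\partial\Omega$, and $v(0,y)=\varphi(ry)/\varphi(r)$. In particular, \eqref{main} is trivial if $E(r)\ge c$, and we may assume that $E(r)$ is small.

We have $\det D^2v=|\Lambda|^\alpha$, where
$$\Lambda(z)=\nu\,(x+Tz)=:z_1p+q+\eps z_2e,\qquad \nu:=(|\det T|/t)^{2/\alpha},\quad \eps=\nu r .$$
By \eqref{vol}, $\sup_\Omega|\Lambda|=\nu M\sim1$, and so $\eps\sim r/M$. On the other hand, $|Te_1|\le CM$ because $x+TB_c\subset S$. Thus $|S|\le CMr$, and \eqref{vol} gives $t^2\le CM^{2+\alpha}r^2$. Together these estimates yield
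\begin{equation}\label{defect}
\eps^{2+\alpha}\le C\,\frac{r^{4+\alpha}}{t^2}=C\,E(r)^2 .
\end{equation}
Hence $\eps$ is small and $|p|+|q|\sim1$. With $k$ given by \eqref{k}, we have in $\Omega$
$$\big|\,|\Lambda(z)|^\alpha-k(z_1)\big|\le\eta^2,\qquad\text{where }\eta:=C\eps^{\min\{\alpha,1\}/2}.$$

Let $w$ solve $\det D^2w=k(z_1)$ in $\Omega$, $w=1$ on $\partial\Omega$. The function $\omega=\frac\eta2(|z|^2-C^2)$ is nonpositive in $\overline\Omega$, and $\det D^2\omega=\eta^2$. By (B), $v+\omega\le w$ and $w+\omega\le v$, so that $|v-w|\le C\eta$. In particular $w\ge-C\eta$ and $w(0)\le C\eta$, and Lemma \ref{model} gives
$$|v(0,y)-\lambda y^2|\le C\big(|y|^3+\eta^{1/2}\big)\qquad\text{for }|y|\le c,$$
with $\lambda\sim1$. In view of \eqref{defect}, this is \eqref{main} with $\kappa=\min\{\alpha,1\}/(4+2\alpha)$.
\end{proof}

The iteration uses nothing about $\varphi$ except \eqref{main} and the inequality $\beta>2$.

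\begin{prop}\label{iter}
There are universal constants $E_0,\theta,\gamma\in(0,1)$ such that, if $r_0$ is admissible and $E(r_0)\le E_0$, then for some $A\sim\varphi(r_0)/r_0^2$ we have
$$\left|\frac{2\varphi(y)}{Ay^2}-1\right|\le C\left|\frac y{r_0}\right|^\gamma\qquad\text{for }0<|y|\le\theta r_0 .$$
\end{prop}

\begin{proof}
Let $\sigma:=2^{-\kappa/3}$. Choose first $\theta\le c_0$ and then $E_0$ so small that
\begin{equation}\label{choice}
4\theta^{\alpha/2}\le c_0,\qquad C_0\big(\theta+E_0^\kappa\,\theta^{-4}\sigma^{-2}\big)\le c_0/2 .
\end{equation}
If $r\le r_0$ and $E(r)\le E_0$, then \eqref{main} with $y=\theta$ gives
$$\varphi(\theta r)\ge\tfrac12c_0\theta^2\varphi(r)\ge2\theta^\beta\varphi(r),$$
that is, $E(\theta r)\le E(r)/2$. By induction, the radii $r_j:=\theta^jr_0$ satisfy
$$E(r_j)^\kappa\le E_0^\kappa\,\sigma^{3j}.$$

Now let $y_j:=\theta\sigma^jr_j$ and suppose that $y_{j+1}\le|y|\le y_j$, which means that $\theta^2\sigma^{j+1}\le|y|/r_j\le\theta\sigma^j$. We use \eqref{main} with $r=r_j$ at the point $y/r_j$, and divide by $(y/r_j)^2$. By \eqref{choice},
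$$\left|\frac{r_j^2}{\varphi(r_j)}\,\frac{\varphi(y)}{y^2}-\lambda_j\right|\le C_0\big(\theta\sigma^j+E_0^\kappa\,\theta^{-4}\sigma^{j-2}\big)\le\tfrac12\lambda_j\sigma^j .$$
With $b_j:=\lambda_j\varphi(r_j)/r_j^2$, it follows that
$$\left|\log\frac{\varphi(y)}{y^2}-\log b_j\right|\le\sigma^j\qquad\text{for }y_{j+1}\le|y|\le y_j .$$
Consecutive ranges share an endpoint, so $|\log b_{j+1}-\log b_j|\le2\sigma^j$. Hence $b_j$ converges to a limit $A/2\sim b_0$, and $|\log(2\varphi(y)/(Ay^2))|\le C\sigma^j$ in the $j$-th range. Since $y_j=\theta(\sigma\theta)^jr_0$, the proposition follows with $\gamma$ defined by $(\sigma\theta)^\gamma=\sigma$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s4}

It suffices to work near the origin, and we may assume that $u(0)=0$, $\nabla u(0)=0$. We take
$$\delta:=\min\{\gamma/6,\ \alpha/2\},\qquad U:=\Big\{u<\min_{\partial B_{1/2}}u\Big\}\subset B_{1/2}.$$
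The set $U$ is a neighborhood of the origin. There are two cases.

\medskip
\noindent{\em Case 1: $u(x)\le|x|^\beta/E_0$ for all $x\in U$.}
We first show that \eqref{rad} holds. Let $x\ne0$ be close to the origin, and put $t=u(x)$, $S=S_t(0)$, $M=\sup_{X\in S}|X|$. The convex set $S$ contains $B_\rho$, where $\rho^\beta=E_0t$, and so $|S|\ge\rho M$. By \eqref{vol},
$$M^{2+\alpha}\rho^2\le Ct^2\le C\rho^{4+\alpha}.$$
Thus $|x|\le M\le C\rho$, which is the lower bound in \eqref{rad}.

For small $r$, the functions $r^{-\beta}u(rx)$ solve \eqref{eq} and are universally bounded in $B_2$. Applying (C) to them near the unit circle, we find
$$|D^2u(x)|\le C|x|^{\frac\alpha2},\qquad|D^3u(x)|\le C|x|^{\frac\alpha2-1}$$
for small $x\neq 0$. Let $0<|x'|\le|x|$. We use the first bound if $|x-x'|\ge|x|/2$ and the second one otherwise, and obtain $|D^2u(x)-D^2u(x')|\le C|x-x'|^\delta$. Hence $u\in C^{2,\delta}$ near the origin.

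\medskip
\noindent{\em Case 2: $u(r_0e)>r_0^\beta/E_0$ for some point $r_0e\in U$, with $r_0>0$, $|e|=1$.}
After a rotation, $e=e_2$. Let $\ell_x$ be the tangent affine function of $u$ at $x$. The strict inequalities
$$r_0^\beta/E_0<(u-\ell_x)(x+r_0e_2)<\min_{\partial B_{1/2}}(u-\ell_x)$$
hold at $x=0$. Since $u\in C^1$, they hold for all $x$ in a small square $Q$ centered at $0$. The second one shows that $r_0$ is admissible at $x$, and the first one that $E(r_0)<E_0$. By Proposition \ref{iter}, for all $x\in Q$ and $|y|\le\theta r_0$,
\begin{equation}\label{exp}
\big|u(x+ye_2)-u(x)-u_2(x)y-\tfrac12A(x)y^2\big|\le N|y|^{2+\gamma},\qquad N^{-1}\le A(x)\le N .
\end{equation}
Of course, $A=u_{22}$ away from the origin.

We subtract the expansions \eqref{exp} at two points $x,x'\in Q$. As $u$ is locally Lipschitz,
$$\big|(u_2(x)-u_2(x'))\,y+\tfrac12(A(x)-A(x'))\,y^2\big|\le N\big(|x-x'|+|y|^{2+\gamma}\big).$$
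If $Q$ is small we can take $y=\pm|x-x'|^{1/(2+\gamma)}$, and we get
$$u_2\in C^{1/2}(Q),\qquad A\in C^{\gamma/3}(Q).$$
The inverse of $P(x)=(x_1,u_2(x))$ is also of class $C^{1/2}$ on $P(Q)$, since
$$N^{-1}|x_2-x_2'|\le|u_2(x_1,x_2)-u_2(x_1,x_2')|\le|u_2(x)-u_2(x')|+N|x_1-x_1'|^{1/2}.$$

The partial Legendre transform $u^*$ is continuous near $P(0)=0$. By \eqref{leg}, away from this point it is smooth and satisfies
$$\Delta u^*=\frac{1-|x|^\alpha}{A(x)},\qquad x=P^{-1}(s,\tau).$$
We have just seen that the right hand side is a $C^\delta$ function of $(s,\tau)$ in a full neighborhood of the origin. The difference between $u^*$ and the Newtonian potential of this function is bounded and harmonic in a punctured disc, so its singularity is removable. The Schauder estimate \cite[Chapter 4]{GT} gives $u^*\in C^{2,\delta}$ near the origin.

By continuity, $u^*_{\tau\tau}(0)=1/A(0)>0$. Hence $P^{-1}=(s,u^*_\tau)$ is a $C^{1,\delta}$ diffeomorphism near the origin, and $\nabla u=(-u^*_s,\tau)\circ P$ is of class $C^{1,\delta}$. Thus $u\in C^{2,\delta}$, and in this case $D^2u(0)\ne0$. \qed

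\section{Proof of Theorem \ref{t2}}\label{s5}

In Case 1 above we proved \eqref{rad}. It remains to derive \eqref{nonrad} in Case 2, where $u\in C^{2,\delta}$ and $D^2u(0)$ has rank one. We rotate the coordinates so that $D^2u(0)=\operatorname{diag}(0,1/a)$ with $a>0$, and take the partial Legendre transform in the new coordinates. By \eqref{leg}, $u^*\in C^{2,\delta}$ near the origin, and
$$u^*(0)=0,\qquad\nabla u^*(0)=0,\qquad D^2u^*(0)=\operatorname{diag}(0,a).$$
Below, the constants in $O(\cdot)$ may depend on $u$, and $\delta_1:=\delta\min\{\alpha,1\}$.

Let $\rho$ be small and $d:=\rho^{1+\alpha/2}$. For $|s|\le\rho$ and $|\tau|\le d$ we have $u^*_\tau=O(\rho^{1+\delta})$ and $u^*_{\tau\tau}=a+O(\rho^\delta)$. Therefore, in this rectangle,
\begin{equation}\label{ss}
-u^*_{ss}=\big(s^2+(u^*_\tau)^2\big)^{\alpha/2}u^*_{\tau\tau}=a|s|^\alpha+O(\rho^{\alpha+\delta_1}).
\end{equation}

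The function $u(s,\cdot)$ has its minimum at $g(s):=u^*_\tau(s,0)$, and the minimum value is $m(s):=-u^*(s,0)$. Both $g$ and $m$ vanish at $0$ together with their first derivatives. Taylor's formula in $x_2$ gives
\begin{equation}\label{tay}
u(x)=m(x_1)+\Big(\frac1{2a}+O(|x|^\delta)\Big)\big(x_2-g(x_1)\big)^2,
\end{equation}
and by integrating \eqref{ss} twice along $\tau=0$ we find
\begin{equation}\label{m}
m(s)=\frac a{(\alpha+2)(\alpha+1)}|s|^{2+\alpha}+O(|s|^{2+\alpha+\delta_1}).
\end{equation}

To estimate $g$, we compare it with the difference quotient
$$G(s):=\frac{u^*(s,d)-u^*(s,-d)}{2d}=g(s)+O(d^{1+\delta}),\qquad|s|\le\rho .$$
The main term of \eqref{ss} cancels in $G''$, so $G''=O(\rho^{\alpha+\delta_1}/d)$. Taking a second difference, we obtain for $|s|=\rho$
$$g(s)-2g(s/2)=O\big(\rho^{2+\alpha+\delta_1}/d+d^{1+\delta}\big)=O\big(|s|^{1+\frac\alpha2+\delta_1}\big).$$
Since $g(0)=g'(0)=0$, it follows that
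\begin{equation}\label{g}
g(s)=\sum_{j\ge0}2^j\big(g(2^{-j}s)-2g(2^{-j-1}s)\big)=O\big(|s|^{1+\frac\alpha2+\delta_1}\big).
\end{equation}

Finally, let $H:=|x_1|^{2+\alpha}+x_2^2$ and $\delta':=\delta_1/(2+\alpha)$. Then $|x|^\delta=O(H^{\delta'})$, the error in \eqref{m} at $s=x_1$ is $O(H^{1+\delta'})$, and $g(x_1)=O(H^{\frac12+\delta'})$ by \eqref{g}. Substituting in \eqref{tay} gives \eqref{nonrad}. \qed

\end{document}
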